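# Adsorbed self-avoiding walks pulled at an interior vertex: exact asymptotics on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-avoiding walk attached to an adsorbing line, and pulled at a vertex a fraction $t<1/2$ along its length, has a mixed phase for which only bounds on the free energy have been published. On the square lattice we find the partition function up to a factor $1+o(1)$ in the adsorbed phase, in the mixed phase and on the boundary between them. The exponential growth is multiplied by $n^0$, $n^{-1/2}$ and $n^{1/2}$ respectively. In the mixed phase the height of the pulled vertex is asymptotically normal, and the two strands hanging from it converge to non-intersecting Brownian motions. On the boundary the height remains random on the scale $n$, and its limit law gives the finite-size scaling function of the transition in closed form.

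## 1. Introduction and review

The tip of an atomic force microscope can lift an adsorbed polymer from a surface, and the monomer that it picks up need not be the last one. The usual lattice model is a self-avoiding walk [18] with one end fixed in an impenetrable surface. A force at the free end is treated in [11, 14], and a force at an interior vertex in [4, 15].

We work on $\mathbb Z^2$, with coordinates $(x_1,x_2)$, and call the line $x_2=0$ the *surface*. The number of $n$-edge self-avoiding walks from the origin is $c_n=\mu^{n+o(n)}$. A *positive walk* starts at the origin and stays in $x_2\ge0$. Its *visits* are its surface vertices other than the first. Let $C_n^+(a,y)$ be the sum of $a^vy^h$ over $n$-edge positive walks, where $v$ is the number of visits and $h$ is the height of the last vertex. Then [14]

$$\lim_{n\to\infty}\tfrac1n\log C_n^+(a,y)=\max[\kappa(a),\lambda(y)].\tag{1}$$

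The free energies $\kappa$ and $\lambda$ are convex in $\log a$ and $\log y$. They equal $\log\mu$ for $a\le a_c$ and $y\le1$ respectively, and are larger otherwise, where $a_c>1$ [1, 12, 13].

Now fix $0<t<1$ and put $k=\lfloor tn\rfloor$. Define $W_n^{(t)}(a,y)$ in the same way, with $h$ the height of vertex $k$, and write $\omega_t(a,y)$ for its free energy. Janse van Rensburg and Whittington [15] found $\omega_t$ for $t\ge1/2$. For $t<1/2$ they proved that

$$\liminf_{n\to\infty}\tfrac1n\log W_n^{(t)}\ge\max\big[\kappa(a),\ t\lambda(y)+(1-t)\log\mu,\ 2t\lambda(\sqrt y)+(1-2t)\kappa(a)\big]\tag{2}$$

when $a,y\ge1$. Bradly, Janse van Rensburg, Owczarek and Whittington [4] established free, adsorbed, ballistic and mixed phases, and used (2) to bound the boundaries of the mixed phase. One of their bounds is the curve $y=y^{II}(a)$ on which $\lambda(\sqrt y)=\kappa(a)$. They left open the free energy of the mixed phase and the nature of its transitions. A mixed phase also occurs in a directed model of a ring polymer [2].

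In this paper we determine the partition function itself, including its power-law correction. Write $f=\log y$ and $\Lambda(f)=\lambda(e^f)$. For $a>a_c$ define $q>0$ and $p$ by

$$\Lambda(q)=\kappa(a),\qquad p=f-q .$$

Here $q$ is the tension needed to peel the walk from the surface, and $p=q$ is the curve $y^{II}$. Let $\mathcal R$ be the set of $(a,y)$ with $a>a_c$ and $\omega_{\rm ret}>\omega_{\rm bal}$, where

$$\omega_{\rm ret}=t\Lambda(\max[p,q])+(1-t)\kappa(a),\qquad \omega_{\rm bal}=t\Lambda(f)+(1-t)\log\mu .$$

We shall see that $\mathcal R$ consists of the adsorbed phase, the mixed phase and their common boundary. Our main result (Theorem 1) is that, everywhere in $\mathcal R$,

$$W_n^{(t)}(a,y)\sim\begin{cases}A\,e^{n\kappa(a)}, & p<q\quad\text{(adsorbed)},\\ A\,k^{1/2}\,e^{n\kappa(a)}, & p=q\quad\text{(boundary)},\\ A\,k^{-1/2}\,e^{k\Lambda(p)+(n-k)\kappa(a)}, & p>q\quad\text{(mixed)}.\end{cases}\tag{3}$$

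Several of the ideas are borrowed. The renewal theory of pulled walks is due to Chayes and Chayes [6] (see also [13]). The exponent $1/2$ is familiar from vicious walkers [10]. Mutually avoiding paths have been reduced to conditioned random walks in percolation and random-cluster models [5, 7]. The insertion argument in Lemma 1 is in the spirit of Kesten's pattern theorem [16].

Section 2 proves (3). Section 3 derives the phase diagram, the scaling limit of the mixed phase and the finite-size scaling at the adsorbed-mixed transition.

## 2. Rigorous results

Fix $a>a_c$ and write $\kappa=\kappa(a)$. The number of edges of $\pi$ is $|\pi|$. Positive constants $C$ and $c$ may change from line to line. A weighted family has *exponential tails* if its members with more than $\ell$ edges have total weight at most $Ce^{-c\ell}$, for all $\ell$.

We often use the renewal theorem. If independent identically distributed positive integers have mean $\bar N$ and can equal 1, then the probability that some partial sum equals $\ell$ tends to $1/\bar N$.

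### 2.1. Adsorbed walks

Give a positive walk the weight $w(\pi)=a^{v}e^{-\kappa|\pi|}$. A *cut edge* is an edge in the surface such that no other edge of the walk crosses the vertical line through its midpoint. That line separates the two ends of the walk, so all cut edges are traversed in the same direction. A walk with cut edges is accordingly *right-going* or *left-going*.

**Lemma 1.** *The positive walks with at most one cut edge have exponential tails.*

*Proof:* Since $\kappa>\log\mu$, there is $\gamma>0$ with $c_ne^{-\kappa n}\le Ce^{-\gamma n}$. By (1), for each $\eta>0$ the $n$-edge positive walks have total weight at most $C_\eta e^{\eta n}$.

Put $\delta=\gamma/(2\log a)$. The $n$-edge walks with $v\le\delta n$ have weight at most $Ce^{-\gamma n/2}$, and we discard them.

Split a walk at its surface vertices into *excursions*, the last of which may be unfinished. Call an excursion *long* if it has more than $M$ edges. There are at most $n/M$ long excursions, and the steps at which they start and end can be chosen in at most $\big(\sum_{j\le n/M}\binom{n+1}{j}\big)^2$ ways. Treat them and the subwalks between them as independent. The walks with at least $\delta n/8$ edges in long excursions then have weight at most

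$$\exp[(\eta-\gamma\delta/8+\epsilon_M)n+o(n)],$$

where $\epsilon_M\to0$ as $M\to\infty$ for fixed $\eta$. Take $\eta=\gamma\delta/16$, fix $M$ so that this is exponentially small, and discard these walks too.

In a remaining walk, call a surface vertex *good* unless one of the following holds:

- it is within distance $\ell$ of the start of a long excursion with $\ell$ edges;
- it is among the first $M$ or the last $M$ surface vertices;
- it is the leftmost or the rightmost surface vertex.

The first condition excludes at most $3\delta n/8$ vertices. For large $n$ there are therefore at least $\delta n/2$ good vertices.

No excursion has its ends on opposite sides of a good vertex $(x,0)$. For long excursions this follows from the first condition. A short one would enclose $(x,0)$, and with it the whole of the walk before, or the whole of the walk after, that excursion. The enclosed region has fewer than $M$ surface sites, so the second condition would apply.

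Hence the earlier surface vertices lie on one side of $x$ and the later ones on the other. The orientation is the same at all good vertices, since it is fixed by the first and last surface vertices. At the cost of a factor 2, suppose the earlier ones are on the left. Then the walk stays in $x_1\le x+M$ before reaching $(x,0)$, and in $x_1\ge x-M$ afterwards.

Choose $j$ good vertices. At each one insert $2M+1$ surface edges directed to the right, translating the rest of the walk. The result is self-avoiding, and the middle edge of each insertion is a cut edge.

An original edge can become a new cut edge only if its midpoint was within distance $M$ of a chosen vertex. Otherwise all edges crossing its vertical line are translated together. If the original walk had at most one cut edge, the new walk therefore has at most $1+(4M+1)j$. The original walk and the chosen vertices can be recovered by saying which cut edges are the middle edges.

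So the weight $Z$ of the remaining walks with at most one cut edge satisfies

$$\frac Z2\Big(\frac{\delta n}{2j}\Big)^j(ae^{-\kappa})^{(2M+1)j}\le 2^{1+(4M+1)j}\,C_\eta\, e^{\eta(n+(2M+1)j)}$$

for $1\le j\le\delta n/2$ and every $\eta>0$. For $\eta\le1$ this gives $Z\le4C_\eta e^{\eta n}(C_1j/n)^j$, with $C_1\ge\max[1,2/\delta]$ independent of $\eta$. Take $j=\lfloor n/(eC_1)\rfloor$ and $\eta=1/(2eC_1)$. $\square$

Split a right-going walk at the end of each cut edge. This gives three kinds of *piece*:

- an *initial piece*, whose last edge is its only cut edge;
- a sequence of *blocks*, which are initial pieces that never go to the left of their first vertex;
- a *final piece*, possibly empty, which has no cut edge and never goes to the left of its first vertex.

Any such pieces can be concatenated, and the weight is multiplicative. A walk without cut edges counts as a single piece. With $s$ conjugate to length,

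$$\sum_nC_n^+(a,1)e^{-\kappa n}s^n=Z_0(s)+\frac{2Z_{\rm in}(s)Z_{\rm fin}(s)}{1-Z_{\rm bl}(s)},$$

where $Z_0$ counts walks without cut edges. The left side has radius of convergence 1. By Lemma 1 the four series on the right have radius greater than 1. Hence $Z_{\rm bl}(1)=1$, and $w$ is a probability distribution on blocks.

Let $\bar\ell$ be the mean length of a block. A single edge is a block, so the renewal theorem gives

$$C_n^+(a,1)e^{-\kappa n}\to2Z_{\rm in}(1)Z_{\rm fin}(1)/\bar\ell .\tag{4}$$

The implicit function theorem, applied to $Z_{\rm bl}(1)=1$, shows that $\kappa$ is analytic for $a>a_c$. It also shows that $\rho=a\kappa'(a)$ is the mean number of visits in a block divided by $\bar\ell$.

We shall need adsorbed walks that avoid a strand rising from their first vertex. An *obstacle* is a set $\Gamma$ in $x_2\ge0$ that meets the surface only at the origin, and on which $|x_1|\le C_\Gamma(1+x_2)$ for some constant $C_\Gamma$. Among the $\ell$-edge positive walks meeting $\Gamma$ only at the origin, let

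- $Q_\ell(\Gamma)$ be the weight of those that are right-going;
- $\widetilde Q_\ell(\Gamma)$ be the weight of those that are left-going and end in the surface;
- $Q^0_\ell(\Gamma)$ be the weight of all those that end in the surface.

By (4) these are uniformly bounded.

**Lemma 2.** *For every obstacle, $Q_\ell(\Gamma)$ and $\widetilde Q_\ell(\Gamma)$ converge to strictly positive limits $Q_\infty(\Gamma)$ and $\widetilde Q_\infty(\Gamma)$.*

*Proof:* The $b$th piece after the initial one lies in $x_1\ge b$. It can meet $\Gamma$ only if it has at least $b/C_\Gamma-1$ edges. Renewal probabilities are at most 1, so the $\ell$-edge walks in which this happens for some $b>J$ have weight at most $C\sum_{b>J}e^{-cb/C_\Gamma}$, uniformly in $\ell$.

If avoidance is imposed only on the initial piece and the next $J$ pieces, the weight converges by the renewal theorem. Letting $J\to\infty$ shows that $Q_\infty(\Gamma)$ exists. It equals $Z_{\rm fin}(1)/\bar\ell$ times the weight of the event that an initial piece followed by infinitely many independent blocks avoids $\Gamma$.

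This weight is positive. Take the initial piece and the first $J$ blocks to be single edges, with $J$ so large that the later blocks avoid $\Gamma$ with probability at least $1/2$.

For $\widetilde Q_\ell$, reflect and require the final piece to end in the surface. $\square$

### 2.2. Pulled walks

We describe the strands of the walk from the pulled vertex downwards. A *descent* of depth $h\ge1$ is a self-avoiding walk stopped when it first reaches $h$ units below its starting point. A *bridge* is a descent that never rises above its starting point. These are the usual bridges traversed backwards, and each is uniquely a concatenation of irreducible bridges. Write $H$, $N$ and $X$ for the depth, length and horizontal displacement of an irreducible bridge.

We use two known facts, valid for every $p>0$.

1. The weights $e^{pH-\Lambda(p)N}$ of the irreducible bridges sum to 1 [1, Lemma 2]. Call this distribution $P_p$.
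2. Under $P_p$ the depth $H$ has a finite exponential moment. This is the separation of the masses, proved in [6] and in [18, sections 4.2–4.3].

The length also has an exponential moment. To see this, put $z=e^{-\Lambda(p)}$ and choose $z<z'<1/\mu$. Hölder's inequality, applied to the finite sums $\sum e^{(p+\epsilon)H}z^N$ and $\sum (z')^N$, shows that $\sum e^{pH}(z'')^N<\infty$ for some $z''>z$.

It follows that $\Lambda$ is analytic on $(0,\infty)$, with

$$\Lambda'(p)=\frac{E_pH}{E_pN},\qquad\Lambda''(p)=\frac{E_p(H-\Lambda'(p)N)^2}{E_pN}>0 .$$

The inequality is strict because $(H,N)$ takes both the values $(1,1)$ and $(1,2)$. Define $s_p^2=E_pX^2/E_pH$.

Fix $p,q>0$. Give a pair $(\alpha,\beta)$ of descents with the same starting point and the same depth $h$ the weight

$$e^{ph-\Lambda(p)|\alpha|}\,e^{qh-\Lambda(q)|\beta|}.\tag{5}$$

For the moment the two descents may intersect. A depth $L\in\{1,\dots,h\}$ is a *break level* if neither descent rises above depth $L$ after first reaching it. In particular $h$ is a break level.

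Splitting at the break levels gives a *cap*, followed by a sequence of *links*. A link is a pair of bridges of equal depth, each taken up to translation, whose only break level is the last. The weight (5) is multiplicative in this decomposition.

**Lemma 3.** *The weights of the links sum to 1. Both links and caps have exponential tails.*

*Proof:* Run independent sequences of irreducible bridges, with laws $P_p$ and $P_q$, from depths that differ by $g$. At each move extend the sequence that is behind. The gap changes from $g$ to $|g-H|$, and for any small $\epsilon>0$

$$Ee^{\epsilon|g-H|}\le e^{-\epsilon}e^{\epsilon g}+C .$$

Since $H=1$ has positive probability, a bounded gap closes in a bounded number of moves with probability bounded below. By the geometric drift criterion [19, chapter 15], the probability of needing more than $i$ moves to reach a common level is at most $Ce^{\epsilon g-ci}$.

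The first $i$ bridges of the two sequences have more than $Ci$ edges with exponentially small probability. A bound of the same form therefore holds for the number of edges used. The weight of a link is the probability of producing it from $g=0$, stopping at the next common level. This proves the claims about links.

In a cap, split each descent at its last vertex of least depth. The two first parts end at depths at most 0, so their weights are at most $e^{-\Lambda(p)|\cdot|}$ and $e^{-\Lambda(q)|\cdot|}$. Since $\Lambda(p),\Lambda(q)>\log\mu$, pairs of first parts have exponential tails.

Fix such a pair, with $b$ edges in all. The second parts are sequences of irreducible bridges, stopped at their first common level deeper than both first parts. After $2b+1$ bridges each sequence is deeper than $b$. The estimate above then shows that second parts with more than $\ell$ edges have weight at most $Ce^{C'\epsilon b-c\ell}$, with $C'$ independent of $\epsilon$. For small $\epsilon$ we can sum this over the first parts. $\square$

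For a random link, let $H$ be the depth, $N_\alpha$ and $N_\beta$ the two lengths, and $X_\alpha$ and $X_\beta$ the two horizontal displacements. Put $\bar N=EN_\alpha$ and $Y=H-\Lambda'(p)N_\alpha$. Wald's identities give

$$EH=\Lambda'(p)\bar N=\Lambda'(q)EN_\beta .\tag{6}$$

They also show that $(X_\alpha,X_\beta,Y)$ is centred, with variances $s_p^2EH$, $s_q^2EH$ and $\Lambda''(p)\bar N$. Its components are uncorrelated, because either bridge can be reflected on its own.

### 2.3. Two mutually avoiding strands

A *tent* is a pair $(\alpha,\beta)$ as above in which the descents share only their first vertex, and $\beta$ ends to the right of $\alpha$. Their last vertices are the *feet*. Let $\tau_j$ be the weight of the tents with $|\alpha|=j$, and let $\mathbf P_j$ be the corresponding probability distribution. Write $\alpha(L)$ and $\beta(L)$ for the horizontal displacements of the strands on first reaching depth $L$.

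Let $(B_\alpha,B_\beta)$ be independent Brownian motions from 0, with variance parameters $s_p^2$ and $s_q^2$, conditioned on $B_\alpha<B_\beta$ throughout $(0,1]$. This means that $(B_\beta-B_\alpha)/(s_p^2+s_q^2)^{1/2}$ is a Brownian meander, while $s_q^2B_\alpha+s_p^2B_\beta$ is an independent Brownian motion.

**Lemma 4.** *As $j\to\infty$ the following hold.*

*(i) $\tau_j\sim\theta j^{-1/2}$ for a constant $0<\theta<\infty$.*

*(ii) Under $\mathbf P_j$, $|\beta|/j\to\Lambda'(p)/\Lambda'(q)$ in probability, and*

$$\left(\frac{h-\Lambda'(p)j}{\sqrt{\Lambda''(p)j}},\ \Big(\frac{\alpha(\lfloor uh\rfloor)}{\sqrt h},\frac{\beta(\lfloor uh\rfloor)}{\sqrt h}\Big)_{0\le u\le1}\right)\Rightarrow\big(\mathcal N,(B_\alpha,B_\beta)\big),$$

*where $\mathcal N$ is standard normal and independent of $(B_\alpha,B_\beta)$.*

*(iii) The tent can be coupled to independent links $\xi_1',\xi_2',\dots$ so that, with probability $1-o(1)$, its last $\lfloor\sqrt j\rfloor$ links read from the bottom are $\xi_1',\xi_2',\dots$. In this coupling the variables in (ii) differ by $o(1)$, in probability, from variables independent of $(\xi_i')$.*

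*Proof:* Take a cap whose descents share only their first vertex and end a distance $x\ge1$ apart, with $\beta$ on the right. Attach independent links $\xi_1,\xi_2,\dots$. Let $S_r$ be the sum of $(X_\alpha,X_\beta,Y)$ over the first $r$ links, and let $D_r$ be the separation of the strands after $r$ links.

Let $T$ be the index of the first link in which the strands meet, and let $T_0$ be the first $r$ with $D_r\le0$. Disjoint paths crossing a strip cannot exchange their order, so $T\le T_0$. The tents are exactly the configurations made of such a cap and $r<T$ links.

The sequence $D_r$ is a symmetric random walk whose steps have exponential tails. For such walks [8, 17],

$$P_x(T_0>r)\sim V_0(x)r^{-1/2},\qquad P_x(T_0>r)\le Cxr^{-1/2},\qquad cx\le V_0(x)\le Cx .\tag{7}$$

Conditioned on $T_0>r$, the process $r^{-1/2}S_{\lfloor ur\rfloor}$ converges weakly to $\mathcal M$, the Brownian meander in a half-space with the covariance of $S_1$. This is Theorem 1 of [9], which extends [3]. We first transfer these results from $T_0$ to $T$.

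Divide $r$ steps into three nearly equal stretches. Apply (7) to the first, and to the last read backwards. The sum over the middle stretch takes any given value with probability at most $Cr^{-1/2}$. Thus

$$P_x(D_r=x',\,T_0>r)\le Cxx'r^{-3/2}.$$

If $T=i$ then $|\xi_i|\ge D_{i-1}$, and so $D_i\le2|\xi_i|$. Summing over $D_{i-1}$ and using Lemma 3,

$$E_x[D_i;\,T=i<T_0]\le C\min[1,\,xi^{-3/2}].\tag{8}$$

Let $\Phi$ be a bounded uniformly continuous functional on paths, and put $\Phi_r=\Phi(r^{-1/2}S_{\lfloor\cdot\, r\rfloor})$. Then

$$E_x[\Phi_r;T>r]=E_x[\Phi_r;T_0>r]-\sum_{i=1}^rE_x[\Phi_r;\,T=i,\,T_0>r].$$

By (7), (8) and the Markov property, the $i$th term is at most $Cxi^{-3/2}(r-i+1)^{-1/2}$ in absolute value. The terms with $i>J$ therefore contribute at most $Cxr^{-1/2}(J^{-1/2}+r^{-1/2})$. For fixed $i$ we condition on the first $i$ links and apply (7) and the invariance principle. Letting $r\to\infty$ and then $J\to\infty$ gives

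$$r^{1/2}E_x[\Phi_r;T>r]\to V(x)\,E\Phi(\mathcal M),\qquad V(x)=V_0(x)-E_x[V_0(D_T);T<T_0].\tag{9}$$

The left side is bounded by $Cx$, so (9) can be summed over caps. Let $\theta_0$ be the weighted sum of $V(x)\ge0$ over caps.

By (8) the subtracted term in $V(x)$ is $O(x^{2/3})$, so $V(x)>0$ for large $x$. There are caps with arbitrarily large $x$: let the strands run horizontally in opposite directions and then step down. Hence $0<\theta_0<\infty$.

Next we impose $|\alpha|=j$. Put $r_0=\lfloor(j-j^{2/3})/\bar N\rfloor$. By Lemma 3 and Chernoff bounds, the following hold outside a set of weight $o(j^{-1})$:

- the cap and each of the first $j$ links have at most $j^{1/5}$ edges;
- for every $r\le j$, the sums of $H$, $N_\alpha$ and $N_\beta$ over the first $r$ links are within $j^{3/5}$ of their means;
- $|S_r-S_{r_0}|\le j^{2/5}$ for $r_0\le r\le r_0+2j^{2/3}$.

After $r_0$ links, therefore, $\alpha$ still needs $j_1=j^{2/3}+O(j^{3/5})$ edges.

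By (9), the event $T>r_0$ has weight $(\theta_0+o(1))r_0^{-1/2}$. A meander ends at a positive value, so we may also require $D_{r_0}>3j^{2/5}$ at a cost of $o(j^{-1/2})$. The three properties above then prevent the strands from meeting in the remaining links, and the avoidance condition on those links can be dropped.

Let $u_\ell$ be the renewal probability for $N_\alpha$. Since $N_\alpha$ can equal 1, the length $j$ is hit with probability $u_{j_1}\to1/\bar N$. This proves (i), with $\theta=\theta_0\bar N^{-1/2}$. It also shows that the law of the cap and the first $r_0$ links under $\mathbf P_j$ is within $o(1)$, in total variation, of their law given $T>r_0$.

The three properties show that the variables in (ii) are, up to $o(1)$, functions of the cap and these $r_0$ links. So (ii) follows from (9), (6) and the variances given after (6).

Finally, prescribe a sequence of $\lfloor\sqrt j\rfloor$ links in which $\alpha$ has $b\le j^{3/5}$ edges. Given the cap and the first $r_0$ links, the probability of hitting $j$ with this sequence at the end is $u_{j_1-b}$ times the product of their weights. Here $u_{j_1-b}/u_{j_1}\to1$ uniformly, and such sequences have total weight $1-o(1)$. The last links are thus asymptotically independent of each other and of the first $r_0$, in total variation. This proves (iii). $\square$

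### 2.4. The partition function

Return to $\Lambda(q)=\kappa$ and $p=f-q$, and put $m=n-k$. The walks counted by $W_n^{(t)}$ are of three types.

*Type 1* walks have no surface vertex at or after vertex $k$. They contribute at most $C_k^+(a,y)c_m$. By (1) the growth rate of this bound is

$$t\max[\kappa,\Lambda(f)]+(1-t)\log\mu,\tag{10}$$

which is strictly less than $\omega_{\rm ret}$ in $\mathcal R$.

*Type 2* walks have vertex $k$ in the surface. By (4) they contribute $O(e^{n\kappa})$.

*Type 3* walks are the rest. Up to reflection, the excursion containing vertex $k$ is a tent, with $\alpha$ leading back towards the origin. The part before this excursion, read backwards from the foot of $\alpha$, is the *head*. It is a positive walk with some number $\sigma$ of edges that ends in the surface. The part after the excursion is the *tail*, a positive walk with $m-|\beta|$ edges.

For a given tent, let $G_\sigma$ be the sum of $w(\text{head})\,w(\text{tail})$ over the heads and tails that make the whole walk self-avoiding. It is zero if $|\beta|>m$, and $G_\sigma\le C$ by (4). Since $y^h=e^{ph}e^{qh}$, for $p>0$ the type 3 walks contribute exactly

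$$2a\,e^{k\Lambda(p)+m\kappa}\sum_{\sigma=0}^{k-1}e^{-(\Lambda(p)-\kappa)\sigma}\,\tau_{k-\sigma}\,\mathbf E_{k-\sigma}[G_\sigma].\tag{11}$$

The factor $a$ is the visit at the foot of $\beta$.

Stack the links $\xi_1',\xi_2',\dots$ of Lemma 4 upwards, placing the foot of each strand at the origin. This gives two infinite paths $\Gamma_\alpha$ and $\Gamma_\beta$. By the law of large numbers they are almost surely obstacles.

**Lemma 5.** *Suppose that $(a,y)\in\mathcal R$ and $p\ge q$, and use the coupling of Lemma 4 with $j=k-\sigma$. As $n\to\infty$, in probability,*

*(i) $G_\sigma-Q^0_\sigma(\Gamma_\alpha)Q_\infty(\Gamma_\beta)\to0$ for fixed $\sigma$;*

*(ii) $G_\sigma-\widetilde Q_\infty(\Gamma_\alpha)Q_\infty(\Gamma_\beta)\to0$ uniformly for $\epsilon k\le\sigma\le(1-\epsilon)k$, for each $\epsilon>0$.*

*Proof:* Convexity and the inequality $\omega_{\rm ret}>\omega_{\rm bal}$ give

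$$tq\Lambda'(p)\le t[\Lambda(p+q)-\Lambda(p)]<(1-t)[\Lambda(q)-\Lambda(0)]\le(1-t)q\Lambda'(q).$$

Thus $t\Lambda'(p)/\Lambda'(q)<1-t$. Put $K=\lceil(\log n)^2\rceil$. By Lemmas 3 and 4, the following hold with probability $1-o(1)$:

- the tail has length $\ell=m-|\beta|\ge cn$;
- the distance $D$ between the feet satisfies $n^{1/3}\le D\le n^{2/3}$;
- the last $K+1$ links are $\xi_1',\dots,\xi_{K+1}'$, and each has at most $K$ edges.

Up to height $K$, the strands then agree with $\Gamma_\alpha$ and $\Gamma_\beta$, and stay within distance $K(K+1)$ of their feet.

Heads and tails containing a piece with more than $K$ edges have weight $O(ne^{-cK})=o(1)$, so we omit them from all the sums. The others have height at most $K$. A right-going one never passes more than $K$ to the left of its start, and similarly for a left-going one.

A left-going tail would have a surface vertex within distance $K$ to the left of the foot of $\beta$. It would therefore be trapped under the tent, where there are only $D-1$ surface sites. But it has at least $cn/K-1>D$ cut edges. So the tail is right-going. In case (ii) the same argument shows that the head is left-going. In case (i) the head has bounded length.

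Since $D\gg K^2$, the head cannot meet $\beta$ or the tail, and the tail cannot meet $\alpha$. The only remaining constraints are that the head avoids $\alpha$ and the tail avoids $\beta$. Up to $o(1)$, $G_\sigma$ therefore equals $Q^0_\sigma(\Gamma_\alpha)Q_\ell(\Gamma_\beta)$ in case (i), and $\widetilde Q_\sigma(\Gamma_\alpha)Q_\ell(\Gamma_\beta)$ in case (ii). Lemma 2 completes the proof. $\square$

**Theorem 1.** *For every $0<t<1$ and $(a,y)\in\mathcal R$, the asymptotic formula (3) holds as $n\to\infty$. The amplitude $0<A<\infty$ depends on $a$ and $y$ but not on $t$.*

*Proof:* For $p\ge q$, types 1 and 2 are negligible compared with the right side of (3), so it is enough to evaluate (11).

If $p>q$ then $\Lambda(p)>\kappa$. By Lemma 4, $k^{1/2}\tau_{k-\sigma}\le C(1+\sigma)^{1/2}$. Dominated convergence and Lemma 5(i) give (3), with

$$A=2a\theta\sum_{\sigma\ge0}e^{-(\Lambda(p)-\kappa)\sigma}\,E[Q^0_\sigma(\Gamma_\alpha)Q_\infty(\Gamma_\beta)].$$

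This is positive by Lemma 2, since $Q^0_0=1$.

If $p=q$ the exponential factor inside the sum is absent. Put $j=k-\sigma$. The terms with $j<\epsilon k$ or $j>(1-\epsilon)k$ sum to at most $C\sqrt{\epsilon k}$ for large $k$. For the others, uniformly,

$$\tau_j\,\mathbf E_j[G_{k-j}]\sim\theta\,E[\widetilde Q_\infty(\Gamma_\alpha)Q_\infty(\Gamma_\beta)]\,j^{-1/2}.\tag{12}$$

Summing and letting $\epsilon\to0$ gives (3), with $A=4a\theta E[\widetilde Q_\infty(\Gamma_\alpha)Q_\infty(\Gamma_\beta)]$.

If $p<q$, choose $f'$ with $\max[f,0]<f'<2q$ and $(a,e^{f'})\in\mathcal R$. Treat head, strands and tail as independent, and give each strand the force $f'/2$. At force $f'$ the type 3 walks then contribute at most

$$Ce^{n\kappa}\Big(\sum_jC_j^+(1,e^{f'/2})e^{-\kappa j}\Big)^2 .$$

The sum is finite because $\Lambda(f'/2)<\kappa$. Hence $W_n^{(t)}(a,e^{f'})=O(e^{n\kappa})$. By (4), $e^{f'h}$ has bounded mean in the ensemble without a force, so $y^h$ is uniformly integrable in that ensemble.

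Fix a block $\pi$ and $0\le i<|\pi|$. By the renewal theorem, applied on both sides of the block, the probability that vertex $k$ is vertex $i$ of a copy of $\pi$ or of its mirror image tends to $w(\pi)/\bar\ell$. These limits sum to 1, so $h$ converges in distribution to some $h_\infty$. This gives (3), with $A=2Z_{\rm in}(1)Z_{\rm fin}(1)E[y^{h_\infty}]/\bar\ell$. $\square$

## 3. The mixed phase and its boundaries

### 3.1. Phase diagram

We first identify the region covered by Theorem 1.

**Corollary 1.** *For $a>a_c$ and $y>1$ the free energy exists and equals $\max[\omega_{\rm ret},\omega_{\rm bal}]$.*

*Proof:* In $\mathcal R$ this follows from Theorem 1. Outside $\mathcal R$, the lower bound $\omega_{\rm bal}$ is in [15]. For the upper bound, (10) covers type 1, and type 2 has growth rate at most $\kappa\le\omega_{\rm ret}$. Type 3 has growth rate at most $\omega_{\rm ret}$, by (11) when $p\ge q$ and by monotonicity in $y$ when $p<q$. $\square$

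The mixed phase is therefore the part of $\mathcal R$ with $p>q$. Its free energy $t\Lambda(p)+(1-t)\kappa(a)$ is analytic. It exceeds the third bound in (2) by $t[\Lambda(p)+\Lambda(q)-2\Lambda(\frac{p+q}2)]>0$.

The difference $\omega_{\rm ret}-\omega_{\rm bal}$ is strictly decreasing in $f>0$. A mixed phase thus occurs at a given $a$ if and only if

$$\kappa(a)>t\Lambda(2q)+(1-t)\log\mu.\tag{13}$$

By convexity this requires $t<1/2$. Since $f\le\Lambda(f)\le f+\log\mu$ for $f\ge0$, it holds for every $t<1/2$ when $a$ is large.

The next theorem describes a typical walk in this phase. Probabilities now refer to the weights $a^vy^h/W_n^{(t)}(a,y)$.

**Theorem 2.** *In the mixed phase the walk is of type 3 with probability tending to 1, and the length of its head converges in distribution. After a reflection that puts $\beta$ on the right, the conclusions of Lemma 4(ii) hold with $j=k$. In particular:*

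*(i) $h$ is asymptotically normal, centred at $\Lambda'(p)k$ and with variance $\Lambda''(p)k$;*

*(ii) the distance between the feet, divided by $[(s_p^2+s_q^2)h]^{1/2}$, has the limiting density $ue^{-u^2/2}$ on $u>0$;*

*(iii) $v/n\to\rho\,[1-t-t\Lambda'(p)/\Lambda'(q)]$ in probability.*

*Proof:* The normalised terms of (11) give the law of $\sigma$ among type 3 walks, and they converge by the proof of Theorem 1. Given $\sigma$, the law of the tent is $\mathbf P_{k-\sigma}$ reweighted by $G_\sigma$.

By Lemma 5, this bounded factor is asymptotically a function of $(\xi_i')$ with positive mean. By Lemma 4(iii) it does not alter the limit in Lemma 4(ii). The density in (ii) is that of the end-point of a Brownian meander.

By the law of large numbers for blocks, the $\ell$-edge tails with $|v-\rho\ell|>\epsilon\ell$ have weight $o(1)$. Since $\ell=m-|\beta|$, this proves (iii). $\square$

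### 3.2. Phase boundaries

When (13) holds, the adsorbed-mixed boundary is exactly $y=y^{II}(a)=e^{2q}$, as the simulations in [4] suggested. The ballistic-mixed boundary is the solution, if there is one, of

$$t[\Lambda(f)-\Lambda(f-q)]=(1-t)[\kappa(a)-\log\mu].$$

Both transitions are first order. The derivative $\partial\omega_t/\partial f$ jumps from 0 to $t\Lambda'(q)$ at the first, and from $t\Lambda'(f-q)$ to $t\Lambda'(f)$ at the second.

At the adsorbed-mixed transition the walk does not choose between two pure phases. Every intermediate height occurs, with a limit law that depends on neither $a$ nor $t$.

**Theorem 3.** *Suppose that (13) holds and $y=y^{II}(a)$. Let $U$ have density $1/(2\sqrt u)$ on $(0,1)$. Then*

$$\Big(\frac{h}{\Lambda'(q)k},\ \frac vn\Big)\Rightarrow\big(U,\ \rho(1-2tU)\big).$$

*For every real $\zeta$,*

$$\lim_{n\to\infty}\frac{W_n^{(t)}\big(a,\;y\,e^{\zeta/(\Lambda'(q)k)}\big)}{W_n^{(t)}(a,y)}=\int_0^1\frac{e^{\zeta u}}{2\sqrt u}\,du .\tag{14}$$

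*Proof:* By (12), and the bound on the omitted terms, $|\alpha|/k\Rightarrow U$. Since $G_\sigma$ is bounded and its mean is bounded below in the range of (12), Lemma 4(ii) gives $h/|\alpha|\to\Lambda'(q)$ and $|\beta|/|\alpha|\to1$ in probability.

The head and tail together therefore have $n-2|\alpha|+o(n)$ edges. Their density of visits tends to $\rho$, as in Theorem 2. This proves the first claim.

The ratio in (14) is the mean of $\exp[\zeta h/(\Lambda'(q)k)]$. Since $0\le h\le k$, this variable is bounded, and (14) follows from the first claim. $\square$

The transition is thus rounded over a range of forces of order $1/n$. On the boundary itself,

$$\langle h\rangle\sim\tfrac13\Lambda'(q)\,tn,\qquad\langle h^2\rangle-\langle h\rangle^2\sim\tfrac4{45}\,[\Lambda'(q)\,tn]^2 .$$

The mean height is one third of the way across the jump. Tall tents are disfavoured by the factor $j^{-1/2}$, which is the cost of keeping their two strands apart.

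## 4. Discussion

On the square lattice we have replaced the bounds of [4, 15] by asymptotic equalities, valid in the whole of the adsorbed and mixed phases and on their common boundary. In the mixed phase the walk leaves the surface after $O(1)$ steps. It rises under tension $f-q$, descends under tension $q$, lands a distance of order $\sqrt n$ away, and then runs along the surface away from the tent. Mutual avoidance of the two strands produces the exponents $\pm1/2$, the meander limit and the scaling function (14).

Three questions remain open. First, the proofs use planarity and do not give the corresponding results in higher dimensions, where the adsorbed tail is not expected to be ballistic.

Second, we have no power-law correction in the ballistic phase or on its boundary. There the walk has a long free end, whose count involves a critical exponent.

Third, we have not decided whether the mixed phase extends to $(a_c,1)$, although (13) reduces this to the behaviour of $\Lambda$ at small force. Suppose that $\Lambda(f)-\log\mu\sim cf^{4/3}$, which is expected but which we have not proved. Then (13) holds near $a_c$ for $t<2^{-4/3}\approx0.397$ and fails there for larger $t$. This would agree with the change between $t=3/8$ and $t=7/16$ reported in [4].
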